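\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pf}{\mathcal{P}_{\rm fin}}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\dc}{\delta_{\rm c}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}

\title{Exponential decay of subcritical contact processes\\
by a gambler's ruin argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof that the mean size of a subcritical
contact process on a countable group decays exponentially in time. The same
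computation shows that if the recovery rate lies a fraction $\ga$ below its
critical value, then the survival probability is at least $\ga$. No better
bound holds for all lattices. The idea is to measure a configuration by the
expected total infection time that it causes up to a finite horizon. When
exponential decay fails, this quantity behaves like the fortune of a gambler
who plays for bounded stakes at almost no disadvantage. Slowing down the
recoveries then gives him a positive chance of never being ruined.
\end{abstract}

\section{Introduction and results}

The contact process models an infection that spreads over a countable set $\La$
of sites. Its state $\eta_t\subset\La$ is the set of sites that are infected at
time $t$. Such a site $i$ recovers at rate $\de\geq0$, and passes the infection
to a site $j$ at rate $a(i,j)\geq0$. We only need finite initial states. The
process is then a continuous-time Markov chain on the set $\Pf$ of finite
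subsets of $\La$, with generator
\begin{equation}\label{gen}
\begin{split}
G_\de f(A)={}&\sum_{i\in A,\ j\notin A}a(i,j)\big\{f(A\cup\{j\})-f(A)\big\}\\
&+\de\sum_{i\in A}\big\{f(A\setminus\{i\})-f(A)\big\}.
\end{split}
\end{equation}
Background can be found in \cite{Lig85,Lig99}.

Our setting is that of \cite{Swa18}. Thus $\La$ is a countable group with unit
element $0$, and the infection rates satisfy
\begin{equation}\label{assum}
a(i,i)=0,\qquad a(ki,kj)=a(i,j),\qquad |a|:=\sum_{j\in\La}a(0,j)<\infty
\end{equation}
for all $i,j,k\in\La$. They need not be symmetric, irreducible, or of finite
range. We keep $\La$ and $a$ fixed and write $\eta^A$ for the process with
initial state $A$. The \emph{survival probability} and the \emph{critical
recovery rate} are
\begin{equation}
\theta(\de):=\P\big[\eta^{\{0\}}_t\neq\emptyset\ \forall t\geq0\big],
\qquad
\dc:=\sup\{\de\geq0:\theta(\de)>0\}.
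\end{equation}
Here $\theta(0)=1$, and $\dc\leq|a|$ by Lemma~\ref{L:basic}~(i) below. The
\emph{exponential growth rate} is the limit
\begin{equation}\label{rdef}
r(\de):=\lim_{t\to\infty}\tfrac1t\log\E\big[|\eta^A_t|\big],
\end{equation}
which exists and is the same for all nonempty $A\in\Pf$. The purpose of this
note is to shorten the proof of the following theorem, which is
\cite[Thm~1]{Swa18}.

\begin{theorem}[Sharpness of the phase transition]\label{T:sharp}
Assume \eqref{assum} and let $\de\geq0$. Then the conditions $r(\de)<0$ and
$\de>\dc$ are equivalent.
\end{theorem}

Results of this type go back to the work of Menshikov \cite{Men86} and Aizenman
and Barsky \cite{AB87} on Bernoulli percolation. For that model there are now
short proofs by Duminil-Copin and Tassion \cite{DT16}, who use Russo's formula,
and by Vanneuville \cite{Van23}, who combines a ghost field with a stochastic
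comparison obtained by exploring the cluster.

Bezuidenhout and Grimmett \cite{BG91} proved Theorem~\ref{T:sharp} on $\Z^d$ by
means of differential inequalities. This approach was extended to transitive
graphs by Aizenman and Jung \cite{AJ07}, and to the present setting in the
appendix of \cite{SS14}. Proofs on $\Z^d$ based on the OSSS inequality are due
to Beekenkamp \cite{Bee21} and, for a class of monotone systems, to B\'erard,
Dembin and Mar\^ech\'e \cite{BDM25}.

The simplest earlier proof for the contact process that we know, and the
closest to ours, is that of Swart \cite{Swa18}. It has recently been extended
to additive particle systems by Campailla and Swart \cite{CS26}. It starts from
an eigenmeasure of the dual process. This is a possibly infinite measure on the
nonempty subsets of $\La$, constructed in \cite{Swa09} as a vague limit of
normalized Laplace transforms in time. When $r=0$, duality turns the
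eigenmeasure into a harmonic function $h$ with increments between $0$ and $1$.
A second-order estimate then shows that $1-e^{-\eps h}$ is subharmonic once the
infection and recovery rates have both been suitably perturbed.

From Swart we take the plan of exponentiating a function with bounded
increments, and from \cite{Swa09} the idea of averaging over time. There are
two new points. First, $h$ need not be harmonic. An explicit time average of
$\E[|\eta^A_t|]$ suffices, because its error in the inequality $G_\de h\geq0$
is small compared with the total jump rate. This removes the eigenmeasure, the
compactness argument behind it, and duality. Second, the perturbation estimate
can be replaced by one convexity inequality. The model is de Moivre's solution
of the gambler's ruin problem: if a fortune $x$ goes up by one at rate $1$ and
down by one at rate $s<1$, then $s^x$ is a martingale, and the ruin probability
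from $x=1$ is $s$. By convexity, smaller stakes can only help the gambler.

Like most proofs of sharpness, ours also bounds the survival probability near
the critical point. The result is the counterpart of the mean-field bound
$(p-p_{\rm c})/p$ for percolation (see, e.g., \cite{Van23}).

\begin{theorem}[Mean-field bound]\label{T:mf}
Assume \eqref{assum}. Then $\theta\big((1-\ga)\dc\big)\geq\ga$ for all
$0<\ga<1$.
\end{theorem}

This improves the bound $\phi(\ga)=\ga-\frac12\ga^2+O(\ga^3)$ of
\cite[Thm~2]{Swa18} for every $\ga$, and it is the best bound that does not
depend on $\La$ and $a$. Both claims are checked at the end of the next
section.

\section{Proofs}

We build the process from Harris' graphical representation. Independent Poisson
processes put recovery marks on the time line of each site at rate $\de$, and
arrows from $i$ to $j$ at rate $a(i,j)$. A \emph{path} moves forward along time
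lines and may switch lines by following arrows. It is \emph{open} if it meets
no mark, and $\eta^A_t$ is the set of sites $j$ for which an open path leads
from $A\times\{0\}$ to $(j,t)$. Put
\[
m_t(A):=\E\big[|\eta^A_t|\big],\qquad m_t:=m_t(\{0\}).
\]
We have $\eta^{A\cup\{i\}}_t=\eta^A_t\cup\eta^{\{i\}}_t$, and $m_t(\{i\})=m_t$
by translation invariance. Hence
\begin{equation}\label{incr}
0\leq m_t(A\cup\{i\})-m_t(A)\leq m_t\qquad(A\in\Pf,\ i\in\La),
\end{equation}
and in particular $m_t(A)\leq|A|m_t$. The facts in the next lemma are standard
(compare \cite[Lemma~1.1 and Thm~1.2]{Swa09}). Their short proofs are included
in the appendix.

\begin{lemma}[Elementary bounds]\label{L:basic}
Let $\de,\eps,t\geq0$.
\begin{enumerate}
\item The chain on $\Pf$ does not explode, and
$e^{-\de t}\leq m_t\leq e^{(|a|-\de)t}$.
\item The limit \eqref{rdef} exists and does not depend on $A$, and
$m_t\geq e^{r(\de)t}$.
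\item $\theta(\de+\eps)\leq\theta(\de)$ and $r(\de+\eps)\geq r(\de)-\eps$.
\end{enumerate}
\end{lemma}

Both theorems come from the following proposition.

\begin{proposition}[Survival at lower recovery rates]\label{P:main}
Let $\de>0$ and $r(\de)\geq0$. Then $\theta(s\de)\geq1-s$ for all $0<s<1$.
\end{proposition}

\begin{proof}
Fix $T>0$. With $m_t$ computed at recovery rate $\de$, define
\[
\chi_T:=\int_0^Tm_t\,\di t,\qquad
h(A):=\frac1{\chi_T}\int_0^Tm_t(A)\,\di t,\qquad
f(A):=s^{h(A)}.
\]
Then $f(\emptyset)=1$, $f(\{0\})=s$, and $0<f\leq1$. By Lemma~\ref{L:basic} we
have $T\leq\chi_T<\infty$.

\medskip\noindent
\emph{Step 1: $h$ is almost subharmonic.}
The transition probabilities at recovery rate $\de$ satisfy Kolmogorov's
backward equation $\frac{\di}{\di t}P_t(A,C)=\sum_BG_\de(A,B)P_t(B,C)$; see
\cite[Sect.~2.8]{Nor97}. Integrating over $[0,T]$, multiplying by $|C|$, and
summing over $C$ gives $m_T(A)-|A|=\chi_T\,G_\de h(A)$. Fubini's theorem
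applies because the row $G_\de(A,\cdot)$ is absolutely summable and supported
on sets $B$ with $|B|\leq|A|+1$, for which $m_t(B)\leq(|A|+1)e^{|a|T}$. Hence
\begin{equation}\label{almost}
G_\de h(A)\geq-|A|/T.
\end{equation}

\noindent
\emph{Step 2: convexity.}
Fix $A\in\Pf$. By \eqref{incr}, the increments
\[
u_j:=h(A\cup\{j\})-h(A),\qquad v_i:=h(A)-h(A\setminus\{i\})
\]
lie in $[0,1]$. On this interval the convex function $z\mapsto s^z$ lies below
its chord $1-(1-s)z$. Taking $z=u_j$ and $z=1-v_i$, we get
\[
s^{u_j}-1\leq-(1-s)u_j,\qquad s\,(s^{-v_i}-1)\leq(1-s)v_i.
\]
At the lower recovery rate $s\de$, we therefore have
\begin{equation}\label{key}
\begin{split}
G_{s\de}f(A)
&=f(A)\Big[\sum_{i\in A,\ j\notin A}a(i,j)(s^{u_j}-1)
   +\de\sum_{i\in A}s\,(s^{-v_i}-1)\Big]\\
&\leq-(1-s)f(A)\,G_\de h(A)\ \leq\ |A|/T,
\end{split}
\end{equation}
where the last inequality is \eqref{almost} together with $0<(1-s)f\leq1$.

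\medskip\noindent
\emph{Step 3: the ruin probability.}
Let $X_0=\{0\},X_1,X_2,\ldots$ be the successive states of the process with
recovery rate $s\de$, where the sequence stays at $\emptyset$ once it gets
there. The total jump rate $q(A)$ from a state $A\neq\emptyset$ is at least
$s\de|A|$, so by \eqref{key},
\[
\E\big[f(X_{n+1})-f(X_n)\,\big|\,X_n=A\big]
=\frac{G_{s\de}f(A)}{q(A)}\leq\frac1{s\de T}.
\]
For $A=\emptyset$ the left-hand side is zero. Summing over the first $n$ steps
yields
\[
\P[X_n=\emptyset]\leq\E\big[f(X_n)\big]\leq s+\frac n{s\de T}.
\]
The left-hand side does not depend on $T$, so letting $T\to\infty$ shows that
$\P[X_n=\emptyset]\leq s$ for all $n$. As there is no explosion,
$1-\theta(s\de)=\lim_{n\to\infty}\P[X_n=\emptyset]\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Suppose that $r(\de)\geq0$. If $\de>0$, then Proposition~\ref{P:main} gives
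$s\de\leq\dc$ for all $0<s<1$, and hence $\de\leq\dc$. For $\de=0$ this
inequality is trivial.

Suppose that $r(\de)<0$, and put $\eps:=-r(\de)/2$. Then $0<\eps<\de$ by
Lemma~\ref{L:basic}~(i), and $r(\de-\eps)\leq r(\de)+\eps<0$ by
Lemma~\ref{L:basic}~(iii). At recovery rate $\de-\eps$ we thus have
$\P[\eta^{\{0\}}_t\neq\emptyset]\leq m_t\to0$, so $\theta(\de-\eps)=0$. Since
$\theta$ is nonincreasing, $\dc\leq\de-\eps<\de$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mf}]
If $\dc=0$, use $\theta(0)=1$. Otherwise, note that $r(\dc)\geq0$ by
Theorem~\ref{T:sharp}, and apply Proposition~\ref{P:main} with $\de=\dc$ and
$s=1-\ga$.
\end{proof}

We close with three remarks that play no part in the proofs.

\medskip\noindent
\textbf{Remark 1.} The bound in \cite[Thm~2]{Swa18} is $\phi(\ga)=1-e^{-\eps}$,
where $\eps\in(0,2)$ solves $1-\ga=(2-\eps)/(2+\eps e^\eps)$. Since
$e^{-\eps}>1-\eps$, we have $(1-\ga)e^\eps=(2-\eps)/(2e^{-\eps}+\eps)<1$, which
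says that $\phi(\ga)<\ga$.

\medskip\noindent
\textbf{Remark 2.} Let $\La$ be the free group on $g_1,\ldots,g_N$, let
$a(i,ig_k)=1/N$ for all $i$ and $k$, and let all other rates vanish. If each
site may only infect others before its first recovery, then the sites ever
infected form a Galton--Watson tree with mean offspring $N/(1+N\de)$. Hence
$\dc\geq1-1/N$. Comparison with a branching process with birth rate $1$ and
death rate $\de\leq1$ gives $\theta(\de)\leq1-\de$. So
$\theta((1-\ga)\dc)\leq\ga+1/N$, and Theorem~\ref{T:mf} becomes sharp as
$N\to\infty$.

\medskip\noindent
\textbf{Remark 3.} The group structure serves only to make $m_t(\{i\})$ and
$\sum_ja(i,j)$ independent of $i$. The proofs therefore apply whenever the
permutations of $\La$ that preserve $a$ act transitively. This covers all
locally finite transitive graphs, unimodular or not.

\appendix

\section{Elementary bounds}

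\begin{proof}[Proof of Lemma~\ref{L:basic}]
(i) With probability $e^{-\de t}$ the origin has no mark in $[0,t]$, which
gives the lower bound. The expected number of paths from $(0,0)$ to time $t$
that use exactly $k$ arrows is $(|a|t)^k/k!$. Given the arrows, each such path
is open with probability $e^{-\de t}$. Summing over $k$ gives the upper bound.
The same count, with the marks ignored, shows that a.s.\ only finitely many
sites can be reached from a finite set by time $t$. These sites carry finitely
many marks and outgoing arrows in $[0,t]$, so there is no explosion.

(ii) By \eqref{incr}, $m_t\leq m_t(A)\leq|A|m_t$ for nonempty $A\in\Pf$, so it
suffices to consider $A=\{0\}$. The Markov property gives
$m_{t+u}=\E[m_u(\eta^{\{0\}}_t)]\leq m_tm_u$. Thus $\log m_t$ is subadditive,
and by (i) it is bounded on bounded intervals. By Fekete's lemma,
$t^{-1}\log m_t$ converges as $t\to\infty$ to its infimum over $t>0$.

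(iii) Raise the recovery rate from $\de$ to $\de+\eps$ by adding independent
marks at rate $\eps$. This creates no open paths, so
$\theta(\de+\eps)\leq\theta(\de)$. Now condition on the arrows and the old
marks, and choose an open path from $(0,0)$ to $(j,t)$ for each
$j\in\eta^{\{0\}}_t$. Each of these paths avoids the new marks with probability
$e^{-\eps t}$. Hence $m_t$ at rate $\de+\eps$ is at least $e^{-\eps t}$ times
$m_t$ at rate $\de$, and $r(\de+\eps)\geq r(\de)-\eps$.
\end{proof}

\begin{thebibliography}{BDM25}

\bibitem[AB87]{AB87}
M.~Aizenman and D.J.~Barsky.
Sharpness of the phase transition in percolation models.
\emph{Comm.\ Math.\ Phys.}~108 (1987), 489--526.

\bibitem[AJ07]{AJ07}
M.~Aizenman and P.~Jung.
On the critical behavior at the lower phase transition of the contact process.
\emph{ALEA}~3 (2007), 301--320.

\bibitem[BDM25]{BDM25}
J.~B\'erard, B.~Dembin and L.~Mar\^ech\'e.
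Sharpness for monotone absorbing interacting particle systems.
Preprint (2025), arXiv:2510.11424.

\bibitem[Bee21]{Bee21}
T.~Beekenkamp.
\emph{Sharp Phase Transitions in Percolation Models.}
PhD thesis, Ludwig-Maximilians-Universit\"at M\"unchen, 2021.

\bibitem[BG91]{BG91}
C.~Bezuidenhout and G.~Grimmett.
Exponential decay for subcritical contact and percolation processes.
\emph{Ann.\ Probab.}~19(3) (1991), 984--1009.

\bibitem[CS26]{CS26}
C.~Campailla and J.M.~Swart.
Equivalence of finite and infinite survival and sharpness of the phase
transition for additive particle systems.
Preprint (2026), arXiv:2611.11441.

\bibitem[DT16]{DT16}
H.~Duminil-Copin and V.~Tassion.
A new proof of the sharpness of the phase transition for Bernoulli percolation
and the Ising model.
\emph{Comm.\ Math.\ Phys.}~343(2) (2016), 725--745.

\bibitem[Lig85]{Lig85}
T.M.~Liggett.
\emph{Interacting Particle Systems.}
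Springer, New York, 1985.

\bibitem[Lig99]{Lig99}
T.M.~Liggett.
\emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.}
Springer, Berlin, 1999.

\bibitem[Men86]{Men86}
M.V.~Menshikov.
Coincidence of critical points in percolation problems.
\emph{Soviet Math.\ Dokl.}~33 (1986), 856--859.

\bibitem[Nor97]{Nor97}
J.R.~Norris.
\emph{Markov Chains.}
Cambridge University Press, 1997.

\bibitem[SS14]{SS14}
A.~Sturm and J.M.~Swart.
Subcritical contact processes seen from a typical infected site.
\emph{Electron.\ J.\ Probab.}~19 (2014), no.~53, 1--46.

\bibitem[Swa09]{Swa09}
J.M.~Swart.
The contact process seen from a typical infected site.
\emph{J.\ Theoret.\ Probab.}~22(3) (2009), 711--740.

\bibitem[Swa18]{Swa18}
J.M.~Swart.
A simple proof of exponential decay of subcritical contact processes.
\emph{Probab.\ Theory Related Fields}~170 (2018), 1--9. arXiv:1603.09142.

\bibitem[Van23]{Van23}
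H.~Vanneuville.
Exponential decay of the volume for Bernoulli percolation: a proof via
stochastic comparison.
arXiv:2304.12110 (2023).

\end{thebibliography}
\end{document}
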